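\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ACthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\dist}{{\rm d}}

\begin{document}

\title[Languages of conjugacy representatives]{Languages of conjugacy representatives in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antol\'in and Ciobanu proved, by counting, that a language of shortest conjugacy representatives in a finitely generated acylindrically hyperbolic group is never unambiguous context-free. We show that it is never context-free, and that it is not accepted by any pushdown automaton with finitely many blind counters.

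We then allow representatives whose length exceeds the minimum by a constant factor, and prove that a nondeterministic machine which recognizes them in a bounded number of passes needs space at least of order $\sqrt n$. Both results also hold for primitive conjugacy classes and for commensurability classes.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group with a finite symmetric generating set $X$. The \emph{conjugacy growth series} of $G$ records how many conjugacy classes meet each ball of the word metric. Rivin \cite{Rivin} conjectured that, among hyperbolic groups, this series is rational only for the virtually cyclic ones. Antol\'in and Ciobanu \cite{AC} showed that it is transcendental for every non-elementary hyperbolic group, and conjectured the same for acylindrically hyperbolic groups. Gekhtman and Yang \cite{GY} confirmed this for relatively hyperbolic groups, and Ding and Yang \cite{DY} for all acylindrically hyperbolic groups whose balls grow purely exponentially.

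These questions about series are closely tied to a question about normal forms: can a simple device select one word from each conjugacy class? Following \cite{AC}, we ask this also for conjugacy classes of primitive elements and for commensurability classes, whose definitions are recalled in Section \ref{sec:AH}. A \emph{transversal} is a language $\cL\subseteq X^*$ consisting of exactly one word from each class, for one of these three kinds of classes. It is \emph{minimal} if each of its words is shortest in its class. It is \emph{linear} if there is $\lambda\ge1$ such that each of its words has length at most $\lambda(l+1)$, where $l$ is the length of a shortest word in the same class.

Virtually cyclic groups have regular minimal conjugacy transversals \cite{CHHR}. In the other direction there is the following result.

\begin{ACthm}[Antol\'in--Ciobanu \cite{AC}]
No minimal transversal of a finitely generated acylindrically hyperbolic group is unambiguous context-free.
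\end{ACthm}

Its proof rests on the fact that unambiguous context-free languages have algebraic growth series. This fails for general context-free languages \cite{Flajolet}, so even the transcendence conjecture would not remove the word `unambiguous'. The word can be removed for certain explicit choices of representatives, namely Lyndon words \cite{BB} and shortlex representatives in free groups \cite{CH}. We know of no earlier result of this kind for arbitrary choices, even in a free group. Our first theorem provides one, and allows the automaton to carry counters as well as a stack.

\begin{theorem}\label{thm:CF}
Let $G$ be a finitely generated acylindrically hyperbolic group and $X$ any finite symmetric generating set. No minimal transversal $\cL\subseteq X^*$ is context-free. More generally, none is accepted by a nondeterministic pushdown automaton with finitely many blind counters.
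\end{theorem}

In particular, a hyperbolic group has a context-free minimal conjugacy transversal if and only if it is virtually cyclic.

Our second theorem is quantitative and does not require the representatives to be geodesics, or even quasi-geodesics. Consider a nondeterministic Turing machine with a read-only input tape and some work tapes, and let $r,s\ge1$ be non-decreasing functions. We say that the machine uses \emph{$r(n)$ passes and space $s(n)$} if every accepted word of length at most $n$ has an accepting computation which visits at most $s(n)$ work cells, and in which the input head crosses each boundary between input cells at most $r(n)$ times.

\begin{theorem}\label{thm:space}
Let $G$ be a finitely generated acylindrically hyperbolic group, $X$ any finite symmetric generating set and $\cL\subseteq X^*$ a linear transversal. If a nondeterministic Turing machine accepts $\cL$ using $r(n)$ passes and space $s(n)$, then there is $c>0$ such that
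$$r(n)\,s(n)\ge c\sqrt n\qquad\text{for all sufficiently large }n.$$
\end{theorem}

Thus a linear transversal is not regular, and is not accepted by any one-way nondeterministic multicounter machine running in polynomial time.

The proof of Theorem \ref{thm:CF} also applies to free monoids. There it extends the theorem of Berstel and Boasson \cite{BB} from Lyndon words to every system of representatives, for instance to every set of Hall words.

\begin{corollary}\label{cor:monoid}
Let $A$ be a finite alphabet with at least two letters. If $\cL\subseteq A^*$ contains exactly one cyclic permutation of each primitive word, then $\cL$ is not context-free, and is not accepted by a pushdown automaton with finitely many blind counters.
\end{corollary}

The two theorems have a common source, which does not involve growth. The words $xtyt$ and $ytxt$ are conjugate. If $x\ne y$, the representative of their class begins, roughly speaking, either in the half containing $x$ or in the half containing $y$. So a transversal orients every pair $\{x,y\}$, and an accepting computation certifies the orientation. In Section \ref{sec:tournaments} we show that no rule for orienting all pairs has short certificates. The orientation is constructed in Section \ref{sec:AH}, and the theorems are proved in Sections \ref{sec:space} and \ref{sec:CF}.

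The method has limits. It does not prove the transcendence conjecture of \cite{AC}. It does not reach multiple context-free or indexed languages, since those can compare $x$ and $y$ lexicographically. It also needs each class to have a unique representative, so it does not decide the well-known question of whether the set of all primitive words is context-free.

\section{Choosing one of two: tournaments and their certificates}\label{sec:tournaments}

A \emph{tournament} on a set is a relation $\to$ such that, for any two distinct elements $x$ and $y$, exactly one of $x\to y$ and $y\to x$ holds. The two lemmas below adapt the argument by which Aho, Ullman and Yannakakis \cite{AUY} turn certificates for a relation and for its complement into a deterministic protocol. In the first one, the colour of an edge plays the role of its certificate.

\begin{lemma}\label{lem:colours}
Suppose that the edges of a tournament on a finite set $S$ are coloured with at most $q\ge1$ colours so that the following holds.
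\begin{equation}\label{eq:rectangle}
\text{If $x\to y$ and $x'\to y'$ have the same colour and $x\neq y'$, then $x\to y'$.}
\end{equation}
Then $|S|\le(5q)^{1+\log_2q}$.
\end{lemma}

\begin{proof}
We may assume that $|S|\ge2$. Some colour is carried by at least $|S|(|S|-1)/2q$ edges. Let $A$ and $B$ be the sets of tails and of heads of these edges. Each has at least $(|S|-1)/2q$ elements. By \eqref{eq:rectangle} we have $x\to y$ for all distinct $x\in A$ and $y\in B$, and hence $|A\cap B|\le1$. Put $A'=A-B$ and $B'=B-A$.

No colour occurs both inside $A'$ and inside $B'$. Indeed, if an edge $x\to y$ in $B'$ and an edge $x'\to y'$ in $A'$ had the same colour, then \eqref{eq:rectangle} would give $x\to y'$, whereas $y'\to x$. So one of the two sets, say $S'$, carries at most $\lfloor q/2\rfloor$ colours, and
$$|S|\le2q(|S'|+1)+1\le5q\max\{|S'|,1\}.$$
A set carrying no colour has at most one element. The lemma follows by induction on $q$.
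\end{proof}

In the second lemma the certificates are affine subspaces of small codimension.

\begin{lemma}\label{lem:subspaces}
Let $E$ be a finite-dimensional vector space over $\Q$, and let $D\subseteq E$ contain exactly one of $\delta$ and $-\delta$ for each $\delta\ne0$. Suppose that for each nonzero $\delta\in D$ there is a subspace $E_\delta$ of codimension at most $c$ with $\delta+E_\delta\subseteq D$. Then $\dim E\le c(c+1)/2$.
\end{lemma}

\begin{proof}
We have $\delta\notin E_\delta$, because otherwise $-\delta\in D$. In particular $E=0$ when $c=0$.

Let $c\geq1$ and $E\neq 0$, and fix a nonzero $\delta\in D$. For any nonzero $\delta'\in D$, the cosets $\delta+E_\delta$ and $-\delta'+E_{\delta'}$ are disjoint: a common element $\eta$ would be nonzero, with both $\eta$ and $-\eta$ in $D$. Hence $E_\delta+E_{\delta'}\ne E$, and so $E_\delta\cap E_{\delta'}$ has codimension at most $c-1$ in $E_\delta$. The subset $D\cap E_\delta$ of $E_\delta$ therefore satisfies the hypothesis with $c-1$ in place of $c$. By induction, $\dim E\le c+c(c-1)/2$.
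\end{proof}

\section{Acylindrically hyperbolic groups and the tournament of a transversal}\label{sec:AH}

From now on $G$ is acylindrically hyperbolic, that is, it has a non-elementary acylindrical action on a hyperbolic space \cite{Osin}, and $X$ is a finite symmetric generating set. We write $\Gamma(G,X)$ for the Cayley graph, $\dist_X$ for its metric, $|g|_X=\dist_X(1,g)$, and $\ell(U)$ for the length of a word $U$. We use the same symbol for a word and for the element it represents.

Two elements are \emph{commensurable} if some nonzero powers of them are conjugate. As in \cite{AC}, an element $g$ of infinite order is \emph{primitive} if the elements commuting with some nonzero power of $g$ form a subgroup $\gen g\times K$ with $K$ finite. The proofs are unchanged if `primitive' is taken to mean `not a proper power'.

\subsection{A retraction onto a free subgroup}
Let $F$ be the free group on $a,b,t$. By \cite[Theorem 1.2]{Osin} and \cite[Theorem 6.14]{DGO}, the group $G$ has a hyperbolically embedded subgroup $H=F\times K$ with $K$ finite. Let $Z\subseteq G$ be the corresponding relative generating set. We use only the following three properties of $H$.

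\begin{enumerate}
\item[(H1)] If $g\in G-H$, then $H\cap gHg^{-1}$ is finite \cite[Proposition 4.33]{DGO}.
\item[(H2)] There is a finite set $\Phi\subseteq H$ as follows. Suppose that one side of a geodesic quadrilateral in $\Gamma(G,Z\sqcup H)$ is an edge labelled by $h\in H$ joining two distinct vertices of $H$, and that the rest of the quadrilateral meets $H$ only at the ends of this edge. Then $h\in\Phi$. This is a case of the bound on isolated components \cite[Proposition 4.14]{DGO}.
\item[(H3)] For every $\rho$ there is $\rho'$ such that every geodesic of $\Gamma(G,X)$ with endpoints within distance $\rho$ of $H$ stays within distance $\rho'$ of $H$ \cite[Theorem 2]{Sisto}.
\end{enumerate}

For $g\in G$ let $\pi(g)$ be a point of $H$ nearest to $g$ in $\Gamma(G,Z\sqcup H)$, chosen so that $\pi(hg)=h\pi(g)$ for $h\in H$. Let $f(g)\in F$ be the first coordinate of $\pi(g)$. Then $f$ is the identity on $F$, and
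$$f(w\kappa g)=wf(g)\qquad\text{for }w\in F,\ \kappa\in K,\ g\in G.$$
In particular, $\dist_X(g,f(g))$ is bounded on each coset $Hg$, and hence on each bounded $\dist_X$-neighbourhood of $H$. Let $\dist_F$ be the metric of the Cayley tree of $F$.

The next two lemmas say that $f$ moves slowly along paths which avoid $F$. They are a form of the superlinear divergence established by Sisto \cite{Sisto}, and we include the short proofs.

\begin{lemma}\label{lem:slow}
There is $\theta\ge1$ with the following property. For every $R$ there is $\rho$ such that, if $\dist_X(u,v)\le R$ and $\dist_F(f(u),f(v))>\theta$, then $\dist_X(u,f(u))\le\rho$.

Moreover, there is $C_0$ such that $\dist_F(f(u),f(v))\le C_0\,\dist_X(u,v)$ for all $u,v\in G$. In particular, $F$ is undistorted in $G$.
\end{lemma}

\begin{proof}
Let $\theta\geq1$ bound the lengths of the $F$-coordinates of the elements of $\Phi$. For each of the finitely many possible values of $u^{-1}v$, fix a geodesic word over $Z\sqcup H$. This gives a geodesic $[u,v]$ in $\Gamma(G,Z\sqcup H)$, which we complete to a geodesic quadrilateral with vertices $\pi(u),u,v,\pi(v)$.

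The sides $[\pi(u),u]$ and $[v,\pi(v)]$ meet $H$ only at $\pi(u)$ and $\pi(v)$. If $\dist_F(f(u),f(v))>\theta$, then (H2) forces $[u,v]$ to meet $H$. Hence $u$ lies in one of finitely many cosets $Hg$, depending only on $R$. This proves the first claim.

For $R=1$, the first claim and its symmetric version show that $f(u)^{-1}f(v)$ takes finitely many values as $u,v$ range over adjacent vertices. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:pass}
For every $\lambda\geq1$ there is $\rho$ with the following property. Let $I$ be a segment of length $m>2\theta$ in the tree of $F$, and let $\alpha$ be a path of length at most $\lambda m$ in $\Gamma(G,X)$. If the segment joining the $f$-images of the endpoints of $\alpha$ contains $I$, then some vertex of $\alpha$ is within $\dist_X$-distance $\rho$ of a vertex of $I$.
\end{lemma}

\begin{proof}
Let $f_I$ be $f$ followed by the nearest-point projection to $I$, and put $R=\lceil2\lambda\theta\rceil$. Cut $\alpha$ into at most $\lambda m/R+1$ pieces of length at most $R$. Since $\theta(\lambda m/R+1)<m$, the endpoints $u,v$ of some piece satisfy $\dist_F(f_I(u),f_I(v))>\theta$. Then the segment $[f(u),f(v)]$ passes through $f_I(u)$, and its length is greater than $\theta$ and at most $C_0R$. By Lemma \ref{lem:slow}, $u$ is boundedly close to $f(u)$, and hence to $f_I(u)$.
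\end{proof}

\subsection{The tournament}
For $g\in G$, let $\nu(g)\in\Z/2\Z$ be the exponent sum of $t$ in $f(g)$. Then
\begin{equation}\label{eq:nu}
\nu(hg)=\nu(h)+\nu(g)\qquad\text{for }h\in H,\ g\in G.
\end{equation}
Fix a transversal $\cL$ and an odd integer $m\geq1$. For distinct nonempty words $x,y\in\{a,b\}^*$ put
$$V=V(x,y)=x\,t^m\,y\,t^m.$$
This positive word is not a proper power in $F$. By (H1), any element of $G$ that conjugates a nonzero power of $V$ to a power of $V$ lies in $H$, and therefore in $\gen V\times K$. In particular $V$ is primitive, so $\cL$ contains a unique word $U$ in its class. There is $p\in G$ with
\begin{equation}\label{eq:p}
pUp^{-1}=V^j\kappa,\qquad j\ne0,\quad\kappa\in K.
\end{equation}
Indeed, for the two kinds of conjugacy classes we can and do take $j=1$ and $\kappa=1$. For commensurability classes, choose $p$ conjugating a power of $U$ to a nonzero power of $V$. Then $pUp^{-1}$ has infinite order and commutes with that power.

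\begin{definition}
We write $x\to y$ if $\nu(p)=0$.
\end{definition}

\begin{lemma}\label{lem:tournament}
The relation $\to$ is well defined and is a tournament.
\end{lemma}

\begin{proof}
If $p'$ also satisfies an equation of the form \eqref{eq:p}, then $p'p^{-1}$ conjugates $V^{j|K|}$ to a power of $V$. So $p'p^{-1}\in\gen V\times K$, where $\nu$ vanishes, and $\nu(p')=\nu(p)$ by \eqref{eq:nu}.

The word $V(y,x)=(xt^m)^{-1}V(x,y)(xt^m)$ has the same representative $U$, with conjugator $(xt^m)^{-1}p$. As $m$ is odd, $\nu((xt^m)^{-1}p)=\nu(p)+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:space}: the space lower bound}\label{sec:space}

Let $\cL$ be a linear transversal accepted using $r(n)$ passes and space $s(n)$. At the cost of one more pass, we assume that the machine accepts with its input head at the right endmarker. Take a large odd $m$, and restrict the tournament of Lemma \ref{lem:tournament} to the set $S=\{a,b\}^m$. We will colour its edges so that \eqref{eq:rectangle} holds. All constants below are independent of $m$.

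\subsection{Cutting a representative}
Let $x\to y$ be an edge, and let $V,U,p,j,\kappa$ be as in \eqref{eq:p}. Since $\cL$ is linear and $\ell(V)=4m$, we have $\ell(U)\le\lambda m$ for a constant integer $\lambda$. Also
$$4m|j|\le\dist_F(f(p),V^jf(p))=\dist_F(f(p),f(pU))\le C_0\lambda m,$$
so $|j|$ is bounded. We describe the case $j>0$. When $j<0$ we carry out the same construction for the formal inverse of $U$, and transfer the resulting cuts to $U$.

Let $\alpha\colon\Z\to G$ be the path labelled by $\cdots UUU\cdots$ with a copy of $U$ starting at $\alpha(0)=p$. Then $\alpha(\tau+\ell(U))=V^j\kappa\,\alpha(\tau)$. Identify the vertices of the axis of $V$ in the tree of $F$ with $\Z$, so that the identity is at $0$ and $V$ translates by $4m$. The segments of the axis labelled by $t^m$ are
$$I_i=[2mi+m,\ 2mi+2m],\qquad i\in\Z.$$
Let $v_i\in F$ be the first vertex of $I_i$. Then $\nu(v_i)=i\bmod2$ and $v_i^{-1}v_{i+1}=t^mz_i$, where $z_i=y$ for even $i$ and $z_i=x$ for odd $i$.

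Let $\beta(\tau)\in\Z$ be the projection of $f(\alpha(\tau))$ to the axis. It changes by at most $C_0$ at each step, and $\beta(\tau+\ell(U))=\beta(\tau)+4mj$. Let $\sigma_i$ be the least $\tau$ with $\beta(\tau)\ge2m(i+1)$. Then $\sigma_{i+2j}=\sigma_i+\ell(U)$ and $\beta(\sigma_{i-1})\le2mi+C_0$. For large $m$, Lemma \ref{lem:pass} therefore applies to $I_i$ and the part of $\alpha$ between $\sigma_{i-1}$ and $\sigma_i$. It gives $\tau_i\in[\sigma_{i-1},\sigma_i]$ with
$$\alpha(\tau_i)=v_ig_i,\qquad g_i\in B:=\{\kappa't^eg\mid\kappa'\in K,\ 0\le e\le m,\ |g|_X\le\rho\}.$$
We make these choices periodically, so that $\tau_{i+2j}=\tau_i+\ell(U)$ and $g_{i+2j}=\kappa g_i$. For large $m$ the $\tau_i$ increase strictly, because $F$ is undistorted. The label of $\alpha$ between $\tau_i$ and $\tau_{i+1}$ represents
\begin{equation}\label{eq:piece}
g_i^{-1}\,t^mz_i\,g_{i+1}.
\end{equation}

Let $i_0$ be the least index with $\tau_{i_0}\ge0$. Multiplying $p$ on the left by a power of $V$, we arrange that $i_0\in\{0,1\}$. The times $\tau_{i_0},\dots,\tau_{i_0+2j-1}$ cut $U$ into factors
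$$U=U_0U_1\cdots U_{2j}.$$
The words $U_1,\dots,U_{2j-1}$ and $U_{2j}U_0$ represent the elements \eqref{eq:piece} for $i=i_0,\dots,i_0+2j-1$. Call a factor an \emph{$x$-factor} or a \emph{$y$-factor} according to the corresponding $z_i$. The two kinds alternate, and $U_0$ is of the same kind as $U_{2j}$. Since $pU_0=v_{i_0}g_{i_0}$ and $x\to y$, equation \eqref{eq:nu} gives
\begin{equation}\label{eq:parity}
i_0+\nu(g_{i_0}U_0^{-1})=0\quad\text{in }\Z/2\Z.
\end{equation}

\subsection{The colouring}
Choose an accepting computation on $U$ that respects the bounds on passes and space. Its \emph{crossing sequence} at a cut lists the state, work tape contents and work head positions each time the input head crosses the cut. The colour of the edge $x\to y$ consists of $j$ (with its sign), $\kappa$, $i_0$, the elements $g_i$ at the $2|j|$ cuts, and the crossing sequences at these cuts. Since $|B|=O(m)$ and $|j|$ is bounded, the number $q$ of colours satisfies
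\begin{equation}\label{eq:q}
\log_2q\le C\big(\log_2m+r(\lambda m)\,s(\lambda m)\big)
\end{equation}
for some constant $C$.

\begin{lemma}
This colouring satisfies \eqref{eq:rectangle}.
\end{lemma}

\begin{proof}
Let $x\to y$ and $x'\to y'$ have the same colour, with $x\ne y'$. Form a word $U^*=U_0^*\cdots U_{2j}^*$ by taking the $x$-factors from the first representative and the $y'$-factors from the second. The crossing sequences agree at every cut, so the two computations splice to an accepting computation, and $U^*\in\cL$.

Let $V^*=V(x,y')$, and let $v_i^*$ be the corresponding vertices on its axis. Put $p^*=v_{i_0}^*g_{i_0}(U_0^*)^{-1}$. The factors $U^*_0$ and $U^*_{2j}$ come from the same representative, so we may multiply the elements \eqref{eq:piece} to obtain
$$p^*U^*(p^*)^{-1}=(V^*)^j\kappa.$$
Hence $U^*$ lies in the class of $V^*$ and is its representative. By \eqref{eq:parity}, applied to the edge from which $U_0^*$ was taken, $\nu(p^*)=0$. So $x\to y'$.
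\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Lemma \ref{lem:colours} gives $2^m\le(5q)^{1+\log_2q}$, and hence $\log_2q\ge\sqrt m-3$. By \eqref{eq:q}, $r(\lambda m)s(\lambda m)\ge\sqrt m/2C$ for all large odd $m$. The theorem follows because $r$ and $s$ are non-decreasing.
\end{proof}

\section{Context-free languages and the proof of Theorem \ref{thm:CF}}\label{sec:CF}

A stack can carry a linear amount of information across a cut, so crossing sequences no longer help. We use Lemma \ref{lem:subspaces} instead.

\subsection{Pushdown automata with counters}
A \emph{blind counter} \cite{Greibach} is an integer register which starts at $0$, can be increased and decreased but not inspected, and must equal $0$ on acceptance.

\begin{definition}
For $k\ge0$, let $\cC_k$ be the class of languages of the form
$$h\big(\{w\in\cM\mid\chi(w)=0\}\big),$$
where $\cM\subseteq\Sigma^*$ is context-free, $\chi\colon\Sigma^*\to\Z^k$ is a monoid morphism, and $h$ is a monoid morphism sending each letter to a letter or to the empty word.
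\end{definition}

The class $\cC_0$ consists of the context-free languages. A language accepted by a pushdown automaton with $k$ blind counters lies in $\cC_k$: take $\cM$ to be the set of accepting sequences of transitions when the counters are ignored.

Context-free languages are closed under union, reversal and nondeterministic finite transducers \cite{HU}, and under taking all cyclic permutations \cite{Maslov}. Applying these operations to $\cM$ shows that each $\cC_k$ has the same closure properties.

\subsection{No language in $\cC_k$ describes a tournament}

\begin{proposition}\label{prop:notournament}
There is no language $\cT\in\cC_k$ such that, for all but finitely many pairs of distinct nonempty words $x,y\in\{a,b\}^*$, exactly one of $xtyt$ and $ytxt$ lies in $\cT$.
\end{proposition}

\begin{proof}
Suppose that $\cT$ is such a language, given by $\cM,\chi,h$. Fix $d>(k+1)(k+2)/2$, and for $u\in\N^d$ put $x(u)=a^{u_1}ba^{u_2}b\cdots ba^{u_d}$. Intersect $\cM$ with the preimage under $h$ of the regular language of words $x(u)\,t\,x(v)\,t$. To a word $w$ of the resulting context-free language we attach the vector
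$$\Psi(w)=(u,v,\chi(w))\in\Z^{2d+k}.$$
Let $P$ be the set of these vectors. Thus $x(u)\,t\,x(v)\,t\in\cT$ if and only if $(u,v,0)\in P$.

\smallskip
\emph{Step 1: the structure of $P$.} This step is the classical analysis of bounded context-free languages \cite[Chapter 5]{Ginsburg}, with the counters carried along. Call a letter of $\Sigma$ a \emph{separator} if $h$ sends it to $b$ or $t$. The separators divide each word into regions, which we number from left to right. By the usual product with a finite automaton, we can choose a grammar in which each nonterminal $A$ records the numbers $i\le j$ of the regions where its yield begins and ends.

In a \emph{pump} $A\Rightarrow^*w_1Aw_2$, the words $w_1$ and $w_2$ then contain no separators. So the vector that the pump adds to $\Psi$ has its first $2d$ coordinates supported in $\{i,j\}$. Two subtrees of a derivation tree are nested or disjoint. Therefore the pairs $(i,j)$ and $(i',j')$ of two nonterminals in the same tree never satisfy $i<i'<j<j'$.

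By Parikh's argument \cite{Parikh}, the derivation trees that use exactly a given set of nonterminals have as vectors a finite set plus the non-negative integer combinations of finitely many pumps at these nonterminals. Hence $P$ is a finite union of sets
\begin{equation}\label{eq:linear}
\Lambda=e_0+\N e_1+\dots+\N e_l
\end{equation}
with the following property. Each $e_i$ with $i\ge1$ has at most two nonzero coordinates among the first $2d$. If $1,\dots,2d$ are placed in order around a circle, the chords joining these pairs of coordinates do not cross.

\smallskip
\emph{Step 2: passing to a neighbourhood of the diagonal.} Choose $\xi\in\R^d$ with positive coordinates that are linearly independent over $\Q$, and put $u_n=n!\,\lfloor n!\,\xi\rfloor$, rounding each coordinate. For $\delta\in\Q^d$ put
$$z_n(\delta)=(u_n+n!\,\delta,\ u_n-n!\,\delta,\ 0).$$
For large $n$ this vector has non-negative integer coordinates. Fix a non-principal ultrafilter $\omega$ on $\N$, and let
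$$D=\{\delta\in\Q^d\mid z_n(\delta)\in P\text{ for $\omega$-almost all }n\}.$$
Replacing $\delta$ by $-\delta$ exchanges the two halves of the word. So $D$ contains exactly one of $\delta$ and $-\delta$ for each $\delta\ne0$.

Let $\delta\in D$. For one of the sets \eqref{eq:linear} and $\omega$-almost all $n$, we can write
$$z_n(\delta)=e_0+\sum_{i=1}^lc_i(n)e_i,\qquad c_i(n)\in\N.$$
Let $J$ be the set of $i$ with $\lim_\omega c_i(n)/n!=\infty$, let $W$ be the rational span of $\{e_i\mid i\in J\}$, and put
$$E_\delta=\{\eta\in\Q^d\mid(\eta,-\eta,0)\in W\}.$$
If $(\eta,-\eta,0)=\sum_{i\in J}q_ie_i$ with $q_i\in\Q$, then the numbers $c_i(n)+n!\,q_i$ are non-negative integers for $\omega$-almost all $n$. For these $n$ we have $z_n(\delta+\eta)\in\Lambda$. Hence $\delta+E_\delta\subseteq D$.

\smallskip
\emph{Step 3: $E_\delta$ has codimension at most $k+1$.} Let $\overline W$ be the projection of $W$ to $\Q^{2d}$. It suffices to show that $\overline W$ has codimension at most $1$, for then $W$ has codimension at most $k+1$ in $\Q^{2d+k}$.

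Dividing the expression for $z_n(\delta)$ by $(n!)^2$ and taking the limit shows that $(\xi,\xi)$ lies in the real span of $\overline W$. By the choice of $\xi$, every $\varphi\in\Q^{2d}$ orthogonal to $\overline W$ satisfies
\begin{equation}\label{eq:antipodal}
\varphi_i+\varphi_{i+d}=0\qquad(1\le i\le d).
\end{equation}

Consider the graph on $\{1,\dots,2d\}$ formed by the chords of the $e_i$ with $i\in J$. If $\varphi$ is orthogonal to $\overline W$, then so is its restriction to any connected component. Along a chord, the value of $\varphi$ at one end is a fixed nonzero multiple of its value at the other. So each component supports at most one such $\varphi$ up to scaling. By \eqref{eq:antipodal}, a component that supports a nonzero one contains a pair $\{i,i+d\}$. Two different pairs of this form are linked on the circle, and the chords do not cross, so at most one component contains such a pair. This proves Step 3.

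\smallskip
Lemma \ref{lem:subspaces} now gives $d\le(k+1)(k+2)/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monoid}]
Choose two letters $0,1\in A$, and encode $a,b,t$ by $01$, $011$, $0111$. For distinct nonempty $x,y\in\{a,b\}^*$, the encoding of $xtyt$ is primitive. So it has a unique factorization $V'V''$ with $V''$ nonempty and $V''V'\in\cL$. Let $\cT$ consist of the words $xtyt$ having such a factorization in which $V'$ is a proper prefix of the encoding of $xt$. For $x\ne y$, exactly one of $xtyt$ and $ytxt$ lies in $\cT$.

We obtain $\cT$ from $\cL$ by marking the start of each word, taking cyclic permutations, and applying a finite transducer. By Proposition \ref{prop:notournament}, $\cL$ lies in no $\cC_k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CF}}
Let $\cL$ be a minimal transversal, and consider the tournament of Section \ref{sec:AH} with $m=1$, so that $V(x,y)=xtyt$. It remains to translate words over $X$ into words over $\{a,b,t\}$. The idea of doing so with a finite automaton, by way of a hyperbolically embedded subgroup, comes from \cite[Sections 5 and 6]{AC}.

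For commensurability classes put $K_0=K$ and $\cL'=\cL\cup\cL^{-1}$, where $\cL^{-1}$ is the set of formal inverses. In the other two cases put $K_0=\{1\}$ and $\cL'=\cL$.

For $R\geq0$, define a finite transducer whose states are the elements $g\in G$ with $|g|_X\le R$. It has the following transitions, whenever both ends are states:
\begin{itemize}
\item from $g$ to $gs$, reading $s\in X$;
\item from $g$ to $z^{-1}g$, writing $z\in\{a,b,t\}$;
\item from $g$ to $\kappa g$ for $\kappa\in K_0$, reading and writing nothing.
\end{itemize}
Since $K$ commutes with $F$, a closed walk at $g$ which reads $U$ and writes $\widehat V$ shows that
\begin{equation}\label{eq:walk}
gUg^{-1}\in\widehat VK_0.
\end{equation}

\begin{lemma}\label{lem:walk}
If $R$ is large enough, then for all but finitely many pairs $x\ne y$ there is a closed walk which reads a word of $\cL'$ and writes a cyclic permutation of $V(x,y)$.
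\end{lemma}

\begin{proof}
In this proof, `bounded' means bounded independently of $x$ and $y$. Take $V,U,p,j,\kappa$ as in \eqref{eq:p}, so that $\kappa\in K_0$. Replacing $U$ by its formal inverse if necessary, we have $U\in\cL'$ and $j\ge1$. The word $U$ is shortest in its conjugacy class. So its cyclic permutations are geodesic, and $\ell(U)\le|V^j\kappa|_X\le\lambda j\ell(V)$ for a constant $\lambda$.

The segment from $f(p)$ to $f(pU)=V^jf(p)$ contains a segment of the axis of $V$ of length $j\ell(V)$. Excluding finitely many $V$, Lemma \ref{lem:pass} shows that the path labelled by $U$ from $p$ comes boundedly close to this axis. Thus there are cyclic permutations $\widehat U$ of $U$ and $\widehat V$ of $V$, and an element $g$ of bounded length, with
$$g\widehat Ug^{-1}=\widehat V^j\kappa.$$

Let $\gamma$ be the geodesic labelled by $\widehat U$ from $g$ to $\widehat V^j\kappa g$, and let $w_0,\dots,w_N$ be the prefixes of $\widehat V^j$. By (H3), each vertex of $\gamma$ is boundedly close to its image under $f$. These images move through the tree of $F$ in steps of length at most $C_0$, from near $w_0$ to near $w_N$. So they pass boundedly close to every $w_i$. Choose times $\tau_i$, with $\tau_0=0$ and $\tau_N=\ell(U)$, such that $\dist_X(\gamma(\tau_i),w_i)$ is bounded. As $\gamma$ is geodesic, $|\tau_{i+1}-\tau_i|$ is bounded.

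We can make the $\tau_i$ non-decreasing. Suppose that $i<l$ and $\tau_l<\tau_i$. Since $\tau_N\ge\tau_i$, there is $l'\ge l$ with $|\tau_{l'}-\tau_i|$ bounded. As $F$ is undistorted, $l'-i$ is bounded, and hence so is $\tau_i-\tau_l$. Replacing each $\tau_l$ by $\max_{i\le l}\tau_i$, we obtain a non-decreasing sequence with $\dist_X(\gamma(\tau_i),w_i)\le C$ for a constant $C$.

Suppose that $j\ge2$, which can only happen for commensurability classes. One of the $j$ copies of $\widehat V$ corresponds to a subpath of $\gamma$ of length at most $\ell(U)/2$. Since $\widehat V$ is commensurable with $U$, minimality gives
$$|\widehat V|_X\le\tfrac12\ell(U)+2C\le\tfrac12|\widehat V|_X+2C.$$
This leaves finitely many possibilities for $V$, so we may assume that $j=1$.

Now start at the state $g$. For $i=1,\dots,N$ in turn, read $\widehat U$ up to time $\tau_i$ and write the $i$th letter of $\widehat V$. The elements visited have bounded length, so they are states when $R$ is large. The last one is $\widehat V^{-1}g\widehat U=\kappa g$, and one silent transition closes the walk. Finally, move the base point of this closed walk so that it reads $U$.
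\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CF}]
Suppose that $\cL\in\cC_k$, so that $\cL'\in\cC_k$, and fix $R$ as in Lemma \ref{lem:walk}. Let $\cT$ be the set of words $V'V''$ over $\{a,b,t\}$ for which there is a state $g$ such that
\begin{enumerate}
\item some closed walk at $g$ reads a word of $\cL'$ and writes $V''V'$, and
\item $\nu(V')+\nu(g)=0$.
\end{enumerate}

We first check that $\cT\in\cC_k$. Introduce a new letter $[g]$ for each state $g$. A finite transducer produces from $\cL'$ all the words $[g]\widehat V$ such that $\widehat V$ is written by a closed walk at $g$ reading a word of $\cL'$. Their cyclic permutations are the words $V'[g]V''$ satisfying (1). Condition (2) depends only on $g$ and on the parity of the number of letters $t$ in $V'$. So a second transducer can check it and erase $[g]$.

Now let $x\ne y$, and suppose that $V=xtyt=V'V''$ and $g$ satisfy (1), with the walk reading $U\in\cL'$. By \eqref{eq:walk}, the element $p=V'g$ conjugates $U$ into $VK_0$. Hence $U$, or its formal inverse, is the representative of $V$ in $\cL$, and $p$ satisfies \eqref{eq:p} for that representative. By \eqref{eq:nu}, condition (2) holds if and only if $x\to y$.

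By Lemma \ref{lem:walk}, such $V',V'',g$ exist for all but finitely many pairs $x\neq y$. For these pairs, $xtyt\in\cT$ if and only if $x\to y$. Since $\to$ is a tournament, this contradicts Proposition \ref{prop:notournament}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AUY} A.~V. Aho, J.~D. Ullman and M. Yannakakis, \emph{On notions of information transfer in VLSI circuits}, Proc. 15th ACM Symposium on Theory of Computing (1983), 133--139.

\bibitem{AC} Y. Antol\'in and L. Ciobanu, \emph{Formal conjugacy growth in acylindrically hyperbolic groups}, Int. Math. Res. Not. IMRN 2017, no.~1, 121--157.

\bibitem{BB} J. Berstel and L. Boasson, \emph{The set of Lyndon words is not context-free}, Bull. EATCS 63 (1997), 139--140.

\bibitem{CH} L. Ciobanu and S. Hermiller, \emph{Conjugacy growth series and languages in groups}, Trans. Amer. Math. Soc. 366 (2014), 2803--2825.

\bibitem{CHHR} L. Ciobanu, S. Hermiller, D. Holt and S. Rees, \emph{Conjugacy languages in groups}, Israel J. Math. 211 (2016), 311--347.

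\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{DY} L. Ding and W. Yang, \emph{Growth gaps and exponential genericity in acylindrically hyperbolic groups}, arXiv:2607.25578.

\bibitem{Flajolet} P. Flajolet, \emph{Analytic models and ambiguity of context-free languages}, Theoret. Comput. Sci. 49 (1987), 283--309.

\bibitem{GY} I. Gekhtman and W. Yang, \emph{Counting conjugacy classes in groups with contracting elements}, J. Topol. 15 (2022), 620--665.

\bibitem{Ginsburg} S. Ginsburg, \emph{The mathematical theory of context-free languages}, McGraw-Hill, 1966.

\bibitem{Greibach} S.~A. Greibach, \emph{Remarks on blind and partially blind one-way multicounter machines}, Theoret. Comput. Sci. 7 (1978), 311--324.

\bibitem{HU} J.~E. Hopcroft and J.~D. Ullman, \emph{Introduction to automata theory, languages, and computation}, Addison-Wesley, 1979.

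\bibitem{Maslov} A.~N. Maslov, \emph{Cyclic shift operation for languages}, Problems of Information Transmission 9 (1973), 333--338.

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Parikh} R.~J. Parikh, \emph{On context-free languages}, J. Assoc. Comput. Mach. 13 (1966), 570--581.

\bibitem{Rivin} I. Rivin, \emph{Growth in free groups (and other stories)---twelve years later}, Illinois J. Math. 54 (2010), 327--370.

\bibitem{Sisto} A. Sisto, \emph{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016), 649--658.

\end{thebibliography}

\end{document}
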